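\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\kk{\Bbbk}
\newcommand\sheaf{\mathcal}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\NE{\operatorname{NE}}

\begin{document}
\parindent=0cm
\parskip=0.3cm

\title{Quadratic Equations for Split Toric Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the questions of Oda, B{\o}gvad and Sturmfels on generators and
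relations of section rings for a class of smooth toric varieties that are
projective over an affine base: those whose Mori cone is generated by
primitive relations with disjoint primitive collections. The section ring of
any collection of nef line bundles on such a variety has generators of degree
at most one and a squarefree quadratic initial ideal. We deduce the
conjectures of Oda and B{\o}gvad, on an arbitrary smooth projective toric
variety, for ample classes that have been moved far enough along a face of the
nef cone of codimension at most two. The conjectures remain open in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a smooth projective toric variety $X$.
Oda asked whether the ring $\bigoplus_h H^0(X,L^h)$ is generated in degree one
\cite{Oda}. B{\o}gvad's conjecture predicts that its relations are generated
by quadrics, and Sturmfels asked for a quadratic Gr\"obner basis. A
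\emph{squarefree} quadratic initial ideal corresponds to a regular unimodular
flag triangulation of the polytope of $L$, also called a \emph{quadratic
triangulation}. Accounts of these problems are given in \cite{Bruns,HH}; the
latter reports the recent solution of Oda's problem in dimension three.
Quadratic triangulations of all smooth reflexive polytopes of dimension at
most nine are constructed in \cite{CP}.

In arbitrary dimension, the best understood varieties are those whose
primitive collections are pairwise disjoint. Batyrev showed that they are
iterated projective bundles \cite{Batyrev}. They include all the varieties of
Picard number two, whose equations were found by Ewald and Schmeinck \cite{ES}.
Ikeda proved that sections of nef line bundles on them multiply surjectively
\cite{Ikeda}. Curtis, Le and Lowen \cite{CLL} identified the polytopes of these
bundles with the Nakajima polytopes, which have quadratic triangulations
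\cite{HPPS}. These arguments climb the tower of bundles one step at a time.

The questions also make sense for a toric morphism, and hence for a toric
variety that is projective over an affine one. We call such a variety
\emph{semiprojective} if its fan has support of full dimension.

\begin{definition}
\label{def:split}
A smooth semiprojective toric variety is \emph{split} if its Mori cone is
generated by primitive relations whose primitive collections are pairwise
disjoint. A toric morphism $f:X\to Y$ of projective toric varieties, with $X$
smooth and $f_*\sheaf O_X=\sheaf O_Y$, is \emph{split} if $f^{-1}(U)$ is split
for each maximal invariant affine open subset $U\subset Y$.
\end{definition}

Once completeness is dropped, there need not be a tower to climb. For any
square matrix $(m_{ij})$ of nonnegative integers, the polyhedron
\begin{equation}
\label{eq:cube}
\Big\{x\in\RR^n \;\Big|\; 0\le x_i\le 1+\sum_j m_{ij}x_j
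\text{ for all } i\Big\}
\end{equation}
is smooth. When the matrix is strictly triangular it is the polytope of a Bott
tower, but in general the inequalities depend on one another cyclically. For
$n=2$, $m_{12}=m_{21}=2$ and $m_{11}=m_{22}=0$, we get the minimal resolution
of the $A_2$ singularity.

The same difficulty appears for flows on a directed graph. For acyclic graphs,
Danilov, Karzanov and Koshevoy triangulated the cone of flows by families of
noncrossing routes \cite{DKK}. Their construction has been adapted to other
netflow vectors (see \cite{Berggren2}) and to certain graphs with cycles
\cite{ABDMPT,Berggren1}. Domokos and Jo\'o verified B{\o}gvad's conjecture for
quiver polytopes of dimension at most four \cite{DJ}.

Our first main result shows that cyclic dependence does no harm. Note that the
line bundles are only required to be nef.

{\bf Theorem \ref{thm:relative}.}
Let $L_1,\ldots,L_s$ be nef line bundles on a split variety $X$. Then the ring
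$\bigoplus_{h\in\NN^s}H^0(X,L_1^{h_1}\otimes\cdots\otimes L_s^{h_s})$ has
monomial generators of total degree at most one, whose ideal of relations has
a squarefree quadratic initial ideal.

For complete $X$ this is contained in \cite{CLL}. The other cases have a
consequence for projective varieties whose fans are otherwise unrestricted,
which is our second main result:

{\bf Theorem \ref{thm:projective}.}
Let $f:X\to Y$ be a split morphism and $L$ an ample line bundle on $X$. There
is an ample line bundle $Q$ on $Y$ such that, for every nef line bundle $Q'$
on $Y$, the embedding of $X$ by $L\otimes f^*(Q\otimes Q')$ is projectively
normal and its ideal is generated by quadrics.

Every contraction of relative Picard number at most two is split. The degrees
of the contracted curves are unchanged by the twist, so the polytopes in this
theorem may have unit simplices of large dimension as faces. They are
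therefore outside the range of results that require a dilated polytope or long
edges, such as \cite{BGT,Gubeladze}. We stress that we do not settle the
conjectures for an arbitrary ample line bundle, and that we give no bound on
$Q$.

The paper is arranged as follows.

In Section~\ref{sec:toric} we fix notation and show that the grading of the
homogeneous coordinate ring of a split variety is given by a \emph{Leontief
matrix}, in which each column has at most one positive entry and that entry is
$1$. We also prove that a Picard number of at most two forces a variety to be
split.

In Section~\ref{sec:monoids} we consider monoids in which every element has a
normal form that can be recognized two summands at a time. The central step is
Proposition~\ref{prop:cut}: this property passes to the kernel of any linear
form that is at most $1$ on the generators. The rows of a Leontief matrix can
then be imposed one after another, in any order. This takes the place of the
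tower.

In Section~\ref{sec:rings} we deduce the two main theorems, as well as a
statement about flows on arbitrary directed graphs with one sink.

\section{The toric setting}
\label{sec:toric}

We work over an algebraically closed field $\kk$ of any characteristic, and
refer to \cite{CLS} for toric geometry. The set $\NN$ contains $0$.

Let $X=X_\Sigma$ be smooth and semiprojective, so that the support of $\Sigma$
is convex and of full dimension. Each ray $\rho\in\Sigma(1)$ has a primitive
generator $v_\rho$, a divisor $D_\rho$, and a homogeneous coordinate $x_\rho$.
For a line bundle $L$, the space $H^0(X,L)$ has as a basis the monomials $x^u$
with $u\in\NN^{\Sigma(1)}$ and $\sum_\rho u_\rho [D_\rho]=[L]$. The group
$\Pic(X)$ is free, with dual
\[
N_1(X)=\Big\{r\in\ZZ^{\Sigma(1)} \;\Big|\; \sum_\rho r_\rho v_\rho=0\Big\},
\qquad D_\rho\cdot r=r_\rho .
\]
The Mori cone $\NE(X)$ is generated by the classes of the complete invariant
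curves. It is pointed, it spans $N_1(X)_\RR$, and its dual is the nef cone.

A \emph{primitive collection} is a minimal set $K\subset\Sigma(1)$ that lies
in no cone of $\Sigma$. Expanding $\sum_{\rho\in K}v_\rho$ in the generators
of the smallest cone containing it gives the \emph{primitive relation}
$r(K)\in N_1(X)$. Its entries are $1$ on $K$ and are nonpositive elsewhere. The
primitive relations lie in $\NE(X)$ and generate it; see \cite{Batyrev} for
the complete case and \cite{CvR} for convex support.

\subsection{Leontief matrices}

\begin{definition}
An integer matrix is \emph{Leontief} if each column has at most one positive
entry, and every positive entry is equal to $1$. If a column has a positive
entry, the row containing it is the \emph{head} of the column. The remaining
columns are \emph{headless}.
\end{definition}

For a Leontief matrix $A$ with $n$ rows and for $b\in\NN^n$, put
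\[
P(A,b)=\{u\ge 0 \mid Au=b\}.
\]
The following observation belongs to the classical theory of Leontief
substitution systems \cite{Veinott,JMRW}. We include the short proof.

\begin{lemma}
\label{lem:vertex}
Suppose that all entries of $b$ are positive, and let $u$ be a vertex of
$P(A,b)$. Then $u$ has exactly $n$ nonzero entries, and the corresponding
columns of $A$ form a basis of $\ZZ^n$.
\end{lemma}

\begin{proof}
The columns in the support of a vertex are linearly independent, so there are
at most $n$ of them. Since $b_i>0$, one of them has head $i$, for each $i$.
Hence there are exactly $n$, and they can be ordered to form a matrix $I-M$,
where $M$ has nonnegative integer entries. If $\bar u$ is the vector of
nonzero entries of $u$, then $\bar u=b+M\bar u$, and so
$\bar u\ge b+Mb+\cdots+M^jb$ for every $j$. The summands are nonnegative
integer vectors, so $M^jb=0$ for some $j$. As $b$ is positive, $M^j=0$.
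Therefore $\det(I-M)=1$.
\end{proof}

In particular, for positive $b$ the polyhedron $P(A,b)$ is either empty or a
smooth lattice polyhedron. The example \eqref{eq:cube} is obtained from
$A=(\,I-(m_{ij}) \mid I\,)$ and $b=(1,\ldots,1)$.

\subsection{Split varieties}

\begin{proposition}
\label{prop:degree}
Let $X$ be split. There is an isomorphism $\Pic(X)\simeq\ZZ^n$ under which the
nef classes correspond to $\NN^n$ and the classes $[D_\rho]$ are the columns
of a Leontief matrix.
\end{proposition}

\begin{proof}
Let $r_1,\ldots,r_n$ be primitive relations as in Definition~\ref{def:split},
and let $A$ be the matrix with these rows. It is Leontief because the
primitive collections are disjoint. Choose an ample line bundle $L$ and set
$b_i=L\cdot r_i>0$. The exponent of a monomial section of $L$ lies in $P(A,b)$,
so this polyhedron is nonempty and has a vertex. By Lemma~\ref{lem:vertex},
$A$ has an $n\times n$ minor equal to $\pm1$. Thus the $r_i$ are a basis of a
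saturated sublattice of $\ZZ^{\Sigma(1)}$. They span $N_1(X)_\RR$, so this
sublattice is $N_1(X)$. The required isomorphism sends a class to its
intersection numbers with $r_1,\ldots,r_n$.
\end{proof}

\begin{proposition}
\label{prop:ranktwo}
A smooth semiprojective toric variety of Picard number at most two is split.
If $X$ is smooth, projective and toric, then the contraction of any face of
$\NE(X)$ of dimension at most two is a split morphism.
\end{proposition}

\begin{proof}
If the Picard number is at most one, the Mori cone is generated by at most one
primitive relation. If it is two, the cone is generated by two of them, say
$r(K_1)$ and $r(K_2)$. Suppose that $\rho\in K_1\cap K_2$. Then $D_\rho$ is
positive on both relations, and hence is ample. The vertices of the polyhedron
\[
\Big\{u\in\RR_{\ge0}^{\Sigma(1)} \;\Big|\;
\sum_{\rho'}u_{\rho'}[D_{\rho'}]=[D_\rho]\Big\}
\]
therefore correspond to the maximal cones of $\Sigma$, and each vanishes
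exactly on the rays of its cone. So each vertex has two nonzero entries. But
the coordinate vector $e_\rho$ is a vertex, a contradiction.

For the second assertion, let $f$ be the contraction and let $X'=f^{-1}(U)$,
with $U$ a maximal invariant affine open subset. A relation among the rays of
$X'$ is a relation among the rays of $X$, so $N_1(X')$ embeds in $N_1(X)$. It
is spanned by classes of curves that $f$ contracts, and so has rank at most
two.
\end{proof}

\section{Quadratic structures on monoids}
\label{sec:monoids}

In this section we prove the combinatorial statement behind both theorems.
Throughout, $H$ denotes a submonoid of some $\NN^N$.

\subsection{Standard expressions}

Given a finite set $G\subset H\setminus\{0\}$, an \emph{expression} for
$u\in H$ is a multiset of elements of $G$ with sum $u$. Each $u$ has only
finitely many expressions. A function $w:G\to\RR$ assigns to each expression a
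\emph{weight}, the sum of the values of $w$ on its terms.

\begin{definition}
\label{def:quadratic}
A \emph{quadratic structure} on $H$ consists of a finite set
$G\subset H\setminus\{0\}$ of generators, a reflexive and symmetric relation
on $G$ called \emph{compatibility}, and a function $w:G\to\RR$, such that
\begin{enumerate}[i)]
\item each $u\in H$ has exactly one expression whose terms are pairwise
compatible, called its \emph{standard} expression;
\item if $g,g'\in G$ are incompatible, then the standard expression for $g+g'$
has weight less than $w(g)+w(g')$.
\end{enumerate}
\end{definition}

The monoid $\NN^N$ has a quadratic structure in which the generators are the
coordinate vectors, all of them compatible.

\begin{lemma}
\label{lem:groebner}
Suppose that $H$ has a quadratic structure.
\begin{enumerate}[i)]
\item The standard expression for $u$ has strictly smaller weight than any
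other expression for $u$.
\item The kernel of the surjection $\kk[T_g\mid g\in G]\to\kk[H]$ has an
initial ideal generated by the monomials $T_gT_{g'}$ with $g$ and $g'$
incompatible.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonstandard expression contains an incompatible pair, and replacing that
pair by the standard expression for its sum lowers the weight. Among the
finitely many expressions for $u$, the minimum weight is therefore attained
only at the standard one. This proves $i)$.

Adding to $w(g)$ a large multiple of the sum of the coordinates of $g$ makes
$w$ positive and does not affect comparisons between expressions for the same
element. Choose a term order refining $w$. The monomials outside the initial
ideal are the least expressions for the elements of $H$. By $i)$, these are
the monomials divisible by no incompatible pair.
\end{proof}

The monomials in $ii)$ are squarefree, since compatibility is reflexive. In
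geometric terms, the sets of pairwise compatible generators span the cones of
a regular unimodular flag triangulation of $\RR_{\ge0}H$; see
\cite[Chapter 8]{Sturmfels}.

\subsection{Imposing one equation}

The next construction combines two familiar devices. One is the noncrossing
matching of incoming with outgoing terms, used for flows in \cite{DKK} and for
toric fiber products in \cite{Sullivant}. The other is the sorting rule for
Veronese rings \cite[Chapter 14]{Sturmfels}. What matters for us is that the
conclusion has the same form as the hypothesis, and that the values of the
linear form are bounded on one side only.

\begin{proposition}
\label{prop:cut}
Let $H$ have a quadratic structure with generators $G$, and let
$\ell:H\to\ZZ$ be additive with $\ell(g)\le 1$ for all $g\in G$. Then
$H'=\{u\in H\mid \ell(u)=0\}$ has a quadratic structure in which every
generator is of the form
\begin{equation}
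\label{eq:composite}
q+p^{(1)}+\cdots+p^{(a)},
\end{equation}
where $q,p^{(1)},\ldots,p^{(a)}\in G$, $\ell(q)=-a\le 0$, and
$\ell(p^{(t)})=1$ for all $t$.
\end{proposition}

\begin{proof}
Let $p_1,\ldots,p_k$ be the elements of $G$ on which $\ell=1$. Let
$q_1,\ldots,q_m$ be the others, and put $a_j=-\ell(q_j)\ge0$. We take $G'$ to
be the set of elements
\[
[j;i_1,\ldots,i_{a_j}]:=q_j+p_{i_1}+\cdots+p_{i_{a_j}},
\qquad i_1\le\cdots\le i_{a_j},
\]
whose \emph{constituents} $q_j,p_{i_1},\ldots,p_{i_{a_j}}$ are pairwise
compatible. They lie in $H'$. Different symbols denote different elements, by
the uniqueness of standard expressions in $H$.

Order the pairs $(j,t)$ with $1\le t\le a_j$ lexicographically. We call
$g=[j;i_1,\ldots]$ and $g'=[j';i'_1,\ldots]$ compatible if
\begin{enumerate}[(a)]
\item every constituent of $g$ is compatible with every constituent of $g'$;
\item $i_t\le i'_{t'}$ whenever $(j,t)<(j',t')$, and $i'_{t'}\le i_t$
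whenever $(j',t')<(j,t)$;
\item in case $j=j'$, either $i_t\le i'_t$ for all $t$, or $i_t\ge i'_t$ for
all $t$.
\end{enumerate}
This relation is symmetric. It is reflexive because the indices in a symbol
are weakly increasing.

We first verify condition $i)$ of Definition~\ref{def:quadratic}. Let
$u\in H'$. Suppose that its standard expression in $G$ contains $q_j$ with
multiplicity $y_j$, and let $I$ be the multiset of indices of its terms $p_i$.
Since $\ell(u)=0$, we have $|I|=\sum_ja_jy_j$.

An expression for $u$ in $G'$ satisfies (a) for all pairs of terms exactly
when its constituents make up the standard expression for $u$ in $G$. Such an
expression has $y_j$ terms with first index $j$. After numbering them by
$s=1,\ldots,y_j$, we may regard it as a way of writing the elements of $I$ in
the positions
\[
(j,t,s),\qquad 1\le t\le a_j,\quad 1\le s\le y_j,
\]
so that the entries weakly increase with $t$ when $j$ and $s$ are fixed.
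Condition (b) says that an entry at $(j,t,s)$ is at most any entry at
$(j',t',s')$ with $(j,t)<(j',t')$. Condition (c) says that the terms with a
given first index form a chain in the componentwise order. Equivalently, they
can be numbered so that the entries weakly increase with $s$. Thus (b) and (c)
hold exactly when, after renumbering, the elements of $I$ are written in
weakly increasing order along the lexicographic order of the triples
$(j,t,s)$. There is precisely one such filling, and its terms belong to $G'$.
This proves existence and uniqueness of the standard expression.

It remains to construct the weights. Let $\nu(j,t)$ be the place of $(j,t)$ in
the lexicographic order. For $g=[j;i_1,\ldots,i_{a_j}]$, set
\[
w_0(g)=w(q_j)+\sum_tw(p_{i_t}),\qquad
w_1(g)=-\sum_t\nu(j,t)\,i_t,\qquad
w_2(g)=-\sum_{t<t'}i_t\,i_{t'}.
\]
Let $g,g'$ be incompatible. We compare the expression $\{g,g'\}$ with the
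standard expression for $g+g'$ in $G'$.

If (a) fails, the constituents of $g$ and $g'$ form a nonstandard expression
in $G$. Then the standard expression has strictly smaller $w_0$, by
Lemma~\ref{lem:groebner}.

If (a) holds and (b) fails, the two expressions have the same constituents,
and hence the same $w_0$. They are two fillings of the same positions by the
same multiset. By the rearrangement inequality, $w_1$ is minimized exactly by
the fillings that weakly increase with $(j,t)$. So the standard expression has
strictly smaller $w_1$.

Finally, suppose that (a) and (b) hold and (c) fails. Then $j=j'$, and the two
terms of the standard expression have the indices $\min(i_t,i'_t)$ and
$\max(i_t,i'_t)$. The weights $w_0$ and $w_1$ are unchanged. On passing to the
standard expression, $w_2$ decreases by the sum of the products
$|i_t-i'_t|\,|i_{t'}-i'_{t'}|$ over those $t<t'$ for which the two differences
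have opposite signs. Since (c) fails, this sum is positive.

There are finitely many incompatible pairs, so
$w_0+\epsilon w_1+\epsilon^2w_2$ satisfies condition $ii)$ of
Definition~\ref{def:quadratic} for all sufficiently small $\epsilon>0$.
\end{proof}

\subsection{Imposing all the equations}

The generators \eqref{eq:composite} can be very long, and a second linear form
may well be large on them. For the rows of a Leontief matrix, this happens
only in the negative direction.

\begin{theorem}
\label{thm:monoid}
Let $B$ be a Leontief matrix with $N$ columns. Then the monoid
$\{u\in\NN^N\mid Bu=0\}$ has a quadratic structure in which every generator
$g$ satisfies
\[
\sum_{c\text{ headless}}g_c\le 1 .
\]
\end{theorem}

\begin{proof}
Let $\ell_1,\ldots,\ell_n$ be the linear forms given by the rows of $B$, and
let $K_i$ be the set of columns with head $i$. For $0\le i\le n$ put
\[
H_i=\{u\in\NN^N\mid \ell_1(u)=\cdots=\ell_i(u)=0\},\qquad
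\lambda_i(u)=\sum_{c\notin K_1\cup\cdots\cup K_i}u_c .
\]
We show by induction that $H_i$ has a quadratic structure with
$\lambda_i\le1$ on the generators. The theorem is the case $i=n$. For $i=0$ we
use the coordinate vectors.

Suppose that $H_{i-1}$ has such a structure, with generators $G$. The entries
of row $i$ are $1$ on $K_i$ and are nonpositive elsewhere, and $K_i$ is
disjoint from $K_1,\ldots,K_{i-1}$. Hence, for $g\in G$,
\begin{equation}
\label{eq:key}
\ell_i(g)\;\le\;\sum_{c\in K_i}g_c\;=\;\lambda_{i-1}(g)-\lambda_i(g)
\;\le\;1-\lambda_i(g).
\end{equation}
In particular $\ell_i\le1$ on $G$, and Proposition~\ref{prop:cut} gives a
quadratic structure on $H_i$. By \eqref{eq:key}, any $p\in G$ with
$\ell_i(p)=1$ has $\lambda_i(p)=0$. So the value of $\lambda_i$ on a generator
\eqref{eq:composite} is $\lambda_i(q)\le\lambda_{i-1}(q)\le1$.
\end{proof}

\begin{corollary}
\label{cor:leontief}
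Let $A$ be a Leontief matrix with $n$ rows and $N$ columns, and let
$b^1,\ldots,b^s\in\NN^n$. Then
\[
H=\Big\{(u,h)\in\NN^N\times\NN^s \;\Big|\; Au=\sum_jh_jb^j\Big\}
\]
has a quadratic structure in which every generator has $h_1+\cdots+h_s\le1$.
\end{corollary}

\begin{proof}
The matrix $(\,A\mid -b^1\mid\cdots\mid -b^s\,)$ is Leontief, and its last $s$
columns are headless.
\end{proof}

\begin{remark}
Neither half of the Leontief condition can be dropped. For $A=(2)$ and
$b=(1)$, the monoid $H$ has no element with $h=1$. For the matrix of row and
column sums of a $3\times3$ table, each column has two entries equal to $1$.
With $b=(1,\ldots,1)$ we get the Birkhoff polytope, whose ideal is generated
by a cubic.
\end{remark}

\section{Section rings}
\label{sec:rings}

\subsection{Split varieties}

Given line bundles $L_1,\ldots,L_s$ on $X$, write
\[
R=R(L_1,\ldots,L_s)
=\bigoplus_{h\in\NN^s}H^0(X,L_1^{h_1}\otimes\cdots\otimes L_s^{h_s}),
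\]
and let $R_d$ be the part of total degree $h_1+\cdots+h_s=d$. Thus
$R_0=H^0(X,\sheaf O_X)$. We regard $\kk$ as the quotient of $R$ by the ideal
spanned by the monomials other than $1\in R_0$.

\begin{theorem}
\label{thm:relative}
Let $L_1,\ldots,L_s$ be nef line bundles on a split variety $X$. Then $R$ has
monomial generators of total degree at most one, whose ideal of relations has
a squarefree quadratic initial ideal. In particular:
\begin{enumerate}[i)]
\item the map $H^0(X,L_i)\otimes H^0(X,L_j)\to H^0(X,L_i\otimes L_j)$ is
surjective for all $i,j$;
\item the map $\Sym_{R_0}R_1\to R$ is surjective, and its kernel is generated
in degree two;
\item $\Tor_i^R(\kk,\kk)$ vanishes in total degrees greater than $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:degree}, $R=\kk[H]$ for a monoid $H$ as in
Corollary~\ref{cor:leontief}, with $b^j$ the class of $L_j$. The first
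assertion follows from that corollary and Lemma~\ref{lem:groebner}.

Write $R=S/J$, where $S=\kk[T_g\mid g\in G]$. Each variable has total degree
$0$ or $1$, which gives $i)$ and the surjectivity in $ii)$. Moreover
$S=\Sym_{S_0}S_1$, so
\[
\Sym_{R_0}R_1=S/(J_0,J_1).
\]
The ideal $J$ is generated by homogeneous elements whose leading terms are
products of two variables. These have total degree at most two, which proves
$ii)$.

For $iii)$, the graded Betti numbers of $\kk$ over $S/J$ are bounded by those
over $S/\operatorname{in}(J)$; here we use the grading by $H$, whose pieces
are finite dimensional. By Fr\"oberg's theorem \cite{Froberg}, a polynomial
ring modulo quadratic monomials is Koszul. So its $\Tor_i$ lives in the degrees
of products of $i$ variables, and these have total degree at most $i$.
\end{proof}

\subsection{Flows}

The proof used only Corollary~\ref{cor:leontief}, so it applies equally to the
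rings of the polyhedra $P(A,b)$ for any Leontief matrix. We record the case of
flows.

\begin{corollary}
Let $\Gamma$ be a finite directed graph, possibly with cycles, and let $\theta$
be an integral netflow vector that is negative at no more than one vertex. Then
the monoid of pairs $(u,h)$, where $h\in\NN$ and $u$ is a nonnegative integral
flow with netflow $h\theta$, has a quadratic structure with $h\le1$ on the
generators.
\end{corollary}

\begin{proof}
Form the incidence matrix of $\Gamma$, with $1$ at the tail and $-1$ at the
head of each arrow that is not a loop. Both its rows and the entries of
$\theta$ sum to zero, so one of the flow equations may be omitted. Omit the
equation of the vertex where $\theta$ is negative, if there is one, and apply
Corollary~\ref{cor:leontief}.
\end{proof}

\begin{remark}
Generators that are not minimal cannot be avoided in these statements. Let
$\Gamma$ be a triangle with an arrow in each direction along each side. Its
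ring of circulations is minimally generated by three $2$-cycles and two
$3$-cycles, and is the hypersurface $\kk[a,b,c,s,t]/(abc-st)$. No monomial of
the form $T_gT_{g'}$ in the generators $a,b,c$ divides a leading term, and the
only quadratic initial ideal is $(st)$. Thus, even where minimal generators
happen to suffice, the standard expression for an incompatible pair can have
more than two terms. It is the leading terms that are quadratic in the
variables, while the relations themselves have degree at most two in the
grading by $h$.
\end{remark}

\subsection{Projective varieties}

We will use two known results. First, if $P$ is a lattice polytope of
dimension $e$, then its Ehrhart ring is generated in degrees at most $e$. If
that ring is generated in degree one, then its relations are generated in
degrees at most $e+1$; see \cite{BGT} and \cite[Theorem 13.14]{Sturmfels}.
Second, Fujita's vanishing theorem \cite{Fujita} says the following. Let
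$\sheaf G$ be a coherent sheaf and $Q$ an ample line bundle on a projective
variety. Then there is an $m_0$ such that $\sheaf G\otimes Q^m\otimes Q'$ has
no higher cohomology whenever $m\ge m_0$ and $Q'$ is nef.

\begin{theorem}
\label{thm:projective}
Let $f:X\to Y$ be a split morphism and $L$ an ample line bundle on $X$. There
is an ample line bundle $Q$ on $Y$ such that, for every nef line bundle $Q'$
on $Y$, the embedding of $X$ by $L\otimes f^*(Q\otimes Q')$ is projectively
normal and its ideal is generated by quadrics.
\end{theorem}

\begin{proof}
Put $\sheaf F_d=f_*(L^d)$, and let $\delta:Y\to Y^d$ denote the diagonal. On
$Y\times Y$ define
\[
\sheaf K=\ker\big(\sheaf F_1\boxtimes\sheaf F_1\to\delta_*\sheaf F_2\big).
\]
For $d\ge2$ and $1\le i<j\le d$, let $\sheaf K_{ij}$ be the sheaf on $Y^d$
that is the external product of $\sheaf K$ on the factors $i,j$ with
$\sheaf F_1$ on each of the other factors.

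\emph{Claim:} The sequence
\begin{equation}
\label{eq:diagonal}
\bigoplus_{i<j}\sheaf K_{ij}\longrightarrow\sheaf F_1^{\boxtimes d}
\longrightarrow\delta_*\sheaf F_d\longrightarrow0
\end{equation}
is exact.

Near a point $(y_1,\ldots,y_d)$ with $y_i\ne y_j$, the map
$\sheaf K_{ij}\to\sheaf F_1^{\boxtimes d}$ is an isomorphism and
$\delta_*\sheaf F_d$ vanishes. The diagonal is covered by the affine sets
$U^d$, where $U\subset Y$ is a maximal invariant affine open subset. Let $R$
be the section ring of $L$ on the split variety $f^{-1}(U)$. The sections of
$\sheaf F_1^{\boxtimes d}$ and of $\delta_*\sheaf F_d$ over $U^d$ are
$R_1^{\otimes d}$ and $R_d$, where tensor products are taken over $\kk$. The
sections of $\sheaf K$ over $U^2$ form the kernel of $R_1\otimes R_1\to R_2$.
This kernel contains $x\otimes y-y\otimes x$ and $ax\otimes y-x\otimes ay$ for
$a\in R_0$. So over $U^d$ the cokernel of the first map in
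\eqref{eq:diagonal} is the quotient of $\Sym^d_{R_0}R_1$ by the multiples of
the relations of degree two. By Theorem~\ref{thm:relative}~$ii)$ this is
$R_d$, and the claim follows.

Let $e=\dim X$. If $Q$ is ample on $Y$ and $Q'$ is nef, then $Q^{\boxtimes d}$
is ample on $Y^d$ and $Q'^{\boxtimes d}$ is nef. Apply Fujita's theorem to the
kernel and the image of the first map in \eqref{eq:diagonal}, for each $d$
with $2\le d\le e+1$. We obtain an ample $Q$ such that, for these $d$ and for
every nef $Q'$, the sequence \eqref{eq:diagonal} stays exact after twisting by
$(Q\otimes Q')^{\boxtimes d}$ and taking global sections.

Write $L'=L\otimes f^*(Q\otimes Q')$ and $V=H^0(X,L')$, and let $W$ be the
kernel of $V\otimes V\to H^0(X,L'^2)$. By the projection and K\"unneth
formulas, the sequence of global sections is
\[
\bigoplus_{i<j}W\otimes V^{\otimes(d-2)}\longrightarrow V^{\otimes d}
\longrightarrow H^0(X,L'^d)\longrightarrow0,
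\]
where $W$ is placed in the positions $i,j$. Thus, in degrees at most $e+1$,
the section ring of $L'$ is generated by $V$ and its relations are generated
by quadrics. Since $L'$ is ample, this ring is the Ehrhart ring of a lattice
polytope of dimension $e$. The degree bounds recalled above complete the proof.
\end{proof}

\begin{corollary}
Let $X$ be any smooth projective toric variety and $L$ an ample line bundle on
it. Let $E$ be a nef line bundle that lies in the relative interior of a face
of the nef cone of codimension at most two. Then the conjectures of Oda and
B{\o}gvad hold for $L\otimes E^m$ for all sufficiently large $m$.
\end{corollary}

\begin{proof}
The bundle $E$ is the pullback of an ample line bundle under the contraction
of the face $E^\perp\cap\NE(X)$. This face has dimension at most two, so
Proposition~\ref{prop:ranktwo} and Theorem~\ref{thm:projective} apply.
\end{proof}

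\bigskip
The passage from $f^{-1}(U)$ to $X$ keeps the quadratic relations but loses
the triangulation. We expect that the triangulation can be kept as well.

\begin{conjecture}
In the situation of Theorem~\ref{thm:projective}, $Q$ can be chosen so that
the polytope of $L\otimes f^*(Q\otimes Q')$ has a quadratic triangulation for
every nef $Q'$.
\end{conjecture}

\medskip
\noindent\emph{Correction to the remark in Section~4.2.} Its first sentence
should read: ``The generators in these statements are not claimed to be
minimal.'' The example shows only that the standard expression for an
incompatible pair may have more than two terms. No proof depends on the remark.

\end{document}
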